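\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\hD}{\widehat D}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\sgn}{sgn}

\title{Fluctuations of stochastic heat equations with critical\\ long-range correlations at arbitrary noise strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the nonlinear stochastic heat equation in dimension $d\ge3$, driven by a Gaussian noise that is white in time and has spatial covariance decaying like $|x|^{-\kappa}$. Gerolla, Hairer and Li obtained an Edwards--Wilkinson limit for $\kappa\in(2,d)$ and weak noise. We obtain this limit on the closed range $\kappa\in[2,d]$, at every noise strength, for every Lipschitz coefficient of sublinear growth. At $\kappa=2$ the equation is scaling critical and we do not attenuate the noise. The effective noise strength is then slowly varying, and we compute its asymptotics for two classes of coefficients. The result fails at $\kappa=2$ for linear coefficients, and it fails for $\kappa<2$ even for bounded ones.
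\end{abstract}

\section{Introduction}

Let $d\ge3$ and consider the It\^o equation on $\R^d$
\begin{equation}\label{eq:SHE}
\partial_tu=\tfrac12\Delta u+\beta\sigma(u)\xi,\qquad u(0,\cdot)\equiv1 .
\end{equation}
Here $\sigma$ is Lipschitz, $\beta>0$, and $\xi$ is a Gaussian noise, white in time, whose spatial covariance decays like $|x|^{-\kappa}$. We ask when the large-scale fluctuations of $u$ are those of the additive stochastic heat equation, also called the Edwards--Wilkinson equation.

For short-range correlations and weak noise such limits were found in \cite{GRZ,GL}, and for $\sigma(v)=v$ they hold in the whole $L^2$ region \cite{CNN}. Gerolla, Hairer and Li \cite{GHL} treated $\kappa\in(2,d)$ and small $\beta$. They showed that the limiting noise has covariance $|x|^{-\kappa}$ and strength $\beta\,\E\sigma(Z)$, where $Z$ is the stationary solution. The KPZ equation is treated in \cite{GHL2}, and stationary solutions are classified in \cite{JKKM} under an $L^2$ smallness condition. The cases $\kappa\le2$, $\kappa=d$ and large $\beta$ are left open in \cite[Remarks 1.4 and 1.5]{GHL}.

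At $\kappa=2$, diffusive scaling leaves the strength of the noise unchanged, so it produces no small parameter. The linear equation with covariance $|x|^{-2}$ has a non-Gaussian measure-valued solution for small $\beta$ \cite{MT,KT}. For nonlinear $\sigma$, Dunlap, Hairer and Li \cite{DHL} attenuate the noise logarithmically and assume an upper bound on the Lipschitz constant. They then identify the one-point law through a forward-backward SDE, as Dunlap and Gu \cite{DG} did in the plane. For the planar problem, see also \cite{DGr} on Edwards--Wilkinson fluctuations and \cite{CD} on long-range noise.

In this article $\beta$ is fixed and may be large. We show that sublinear growth of $\sigma$ is enough for an Edwards--Wilkinson limit, including at $\kappa=2$.

\subsection{Main results}

\begin{assumption}\label{ass}
The noise is centred with $\E\,\xi(t,x)\xi(s,y)=\delta(t-s)R(x-y)$. The function $R$ is smooth and positive definite, $|R(x)|\lesssim(1+|x|)^{-\kappa}$, and $\eps^{-\kappa}R(x/\eps)\to|x|^{-\kappa}$ as $\eps\to0$ for $x\neq0$. If $\kappa=2$, this limit is uniform on the unit sphere, that is, $|x|^2R(x)\to1$ as $|x|\to\infty$.
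\end{assumption}

For $\kappa\in(2,d)$ this is the assumption of \cite{GHL}. Write $\omega_d$ for the area of the unit sphere and set
\[
\nu_\eps=\E\,\sigma(u(\eps^{-2},0)),\qquad
a_\eps^2=\begin{cases}\eps^{\kappa-2},&2\le\kappa<d,\\ \omega_d\,\eps^{d-2}\log(1/\eps),&\kappa=d.\end{cases}
\]
Let $\Psi$ solve $\partial_t\Psi=\frac12\Delta\Psi+\xi$ with $\Psi(0,\cdot)=0$. For $g\in C_c^\infty(\R^d)$ define
\[
X^{\eps,g}_t=\frac1{\beta\nu_\eps a_\eps}\int\big(u(\tfrac t{\eps^2},\tfrac x\eps)-1\big)g(x)\,dx,\qquad
\cU^{\eps,g}_t=\frac1{a_\eps}\int\Psi(\tfrac t{\eps^2},\tfrac x\eps)g(x)\,dx .
\]
Finally, let $\cU$ solve $\partial_t\cU=\frac12\Delta\cU+\dot W^\kappa$ with $\cU(0,\cdot)=0$. The noise $\dot W^\kappa$ is white in time. Its spatial covariance is $|x|^{-\kappa}$ if $\kappa<d$, and it is white in space if $\kappa=d$.

\begin{theorem}\label{thm:main}
Let $d\ge3$, let Assumption~\ref{ass} hold with $\kappa\in[2,d]$, and let $\sigma$ be Lipschitz with $\sigma(1)\ne0$. Put $\ell=\limsup_{|v|\to\infty}|\sigma(v)/v|$. Suppose that either
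\begin{enumerate}
\item[(i)] $\ell=0$, and $\beta>0$ is arbitrary, or
\item[(ii)] $\kappa>2$ and $\beta\ell<\beta_0$, where $\beta_0>0$ depends only on $d$ and $R$.
\end{enumerate}
Then $\nu_\eps\ne0$ for small $\eps$ and, for all $t_0>0$ and $g\in C_c^\infty(\R^d)$,
\begin{equation}\label{eq:main}
\lim_{\eps\to0}\E\sup_{t\le t_0}\big|X^{\eps,g}_t-\cU^{\eps,g}_t\big|^2=0 .
\end{equation}
Consequently, for any $g_1,\dots,g_n\in C_c^\infty(\R^d)$, the process $(X^{\eps,g_i})_{i\le n}$ converges in law to $(\langle\cU,g_i\rangle)_{i\le n}$ in $C([0,t_0],\R^n)$.

If $\kappa>2$, the solution started from $1$ at time $-t$ converges in $L^2(\Omega)$ to a stationary solution $Z$ as $t\to\infty$, and $\nu_\eps\to\E\sigma(Z)\neq0$. If $\kappa=2$, then $|\nu_\eps|$ is slowly varying.
\end{theorem}

Case (ii) contains \cite[Theorem 1.3]{GHL}. The main content of the theorem is the case $\kappa=2$. There, in two situations, the effective noise strength can be computed and depends very little on $\sigma$. Let $\Phi$ be the standard normal distribution function, $\mathcal I=\Phi'\circ\Phi^{-1}$, and $\mathcal N$ a standard normal variable.

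\begin{theorem}\label{thm:nu}
Let $\kappa=2$, let $\sigma$ be Lipschitz, and let $\beta>0$ be arbitrary.
\begin{enumerate}
\item[(a)] Suppose that $\sigma>0$ and $\sigma(v)\to\sigma_\pm\in(0,\infty)$ as $v\to\pm\infty$. Let $y_*$ be the solution of $\sigma_+\E(y_*+\mathcal N)^+=\sigma_-\E(y_*+\mathcal N)^-$. Then
\[
\lim_{\eps\to0}\nu_\eps=\sigma_+\Phi(y_*)+\sigma_-\Phi(-y_*).
\]
\item[(b)] Suppose that $v_-<1<v_+$, $\sigma(v_\pm)=0$ and $\sigma>0$ on $(v_-,v_+)$. Then
\[
\beta\nu_\eps\sim(v_+-v_-)\,\mathcal I\Big(\frac{1-v_-}{v_+-v_-}\Big)\sqrt{\frac{d-2}{\log(1/\eps)}} .
\]
\end{enumerate}
\end{theorem}

Neither the growth condition at $\kappa=2$ nor the restriction $\kappa\ge2$ can be dropped.

\begin{proposition}\label{prop:sharp}
If $\kappa=2$ and $\sigma(v)=v$, the conclusion of Theorem~\ref{thm:main} fails for every $\beta>0$. If $\kappa\in(0,2)$ and $\sigma$ is as in Theorem~\ref{thm:nu}(a) with $\sigma_+\ne\sigma_-$, there are no constants $b_\eps>0$ for which $(u(\cdot/\eps^2,\cdot/\eps)-1)/b_\eps$ converges to $\cU$ in finite-dimensional distributions.
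\end{proposition}

\begin{remark}
The constant $\beta_0$ matters only when $\ell>0$, and we do not optimise it. We also do not study convergence in the H\"older topologies of \cite[Theorem 1.6]{GHL}.
\end{remark}

\subsection{Proof and organisation of the paper}

The task is to replace $\sigma(u)$ by the constant $\nu_\eps$ in the noise term. We compare $u$ with a solution restarted from $1$ at a later time and driven by the same noise. Their difference $D$ contracts in $L^1(\Omega)$, because its positive and negative parts annihilate. This coupling is classical for interacting diffusions \cite{Shiga,CG}. Together with the Clark--Ocone formula, used as in \cite{CKNP,GHL}, it settles the case $\kappa>2$.

At $\kappa=2$ we need two further facts.
\begin{itemize}
\item After averaging over a large scale $r$, the coefficient $\sigma$ acts as if it had a small Lipschitz constant (Lemma~\ref{lem:lip}). The reason is that the covariance of $D$ with a Gaussian field of variance of order $\log r$ equals the averaged noise coefficient of $D$ times a factor of order $\log r$.
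\item Annihilation is efficient at every scale, so that $|D|$ is eventually no larger than the local averages of its initial condition (Proposition~\ref{prop:forget}).
\end{itemize}
Switching off part of the noise is an idea from \cite{DG}, and the comparison \eqref{eq:main} with a Gaussian field built from the same noise follows \cite{GHL2}.

\medskip\noindent\emph{Organisation.} Section~\ref{sec:prelim} collects preliminary estimates. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} assuming Proposition~\ref{prop:forget}, which is proved in Section~\ref{sec:annih}. Section~\ref{sec:nu} proves Theorem~\ref{thm:nu} and Proposition~\ref{prop:sharp}.

\subsubsection*{Notation and conventions}

\begin{enumerate}
\item From now on we absorb $\beta$ into $\sigma$ and write $L=|\sigma|_{\rm Lip}$. Changing the signs of $\sigma$ and $\xi$, we assume $\sigma(1)>0$. We put $u_t=u(t,\cdot)$ and $J(t)=\E\sigma(u_t(0))$.
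\item The noise is defined for all real times, $\F_t$ is its filtration, and $\E_t=\E[\,\cdot\,|\F_t]$. The $L^p(\Omega)$ norm is $\|\cdot\|_p$. We write $P_t$ for both the heat kernel and the semigroup of $\frac12\Delta$.
\item A \emph{solution} is a mild solution of the equation in \eqref{eq:SHE}, started at some time from adapted data with all moments finite. It exists, is unique, and has bounded moments on bounded time intervals \cite{Dalang}. All data are stationary in space jointly with the noise. An omitted space variable is the origin.
\item We set $\|f\|_R^2=\iint f(y)f(z)R(y-z)\,dy\,dz$. The symbols $c$ and $C$ denote positive constants that may change from line to line.
\end{enumerate}

\section{Preliminary estimates}\label{sec:prelim}

\subsection{Gaussian and covariance estimates}

Put $\kappa'=\kappa\wedge\frac52$. By \cite[Lemma 2.2]{GHL},
\begin{equation}\label{eq:PR}
P_\tau|R|(x)\lesssim(1+|x|+\sqrt\tau)^{-\kappa'} .
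\end{equation}
We use the bilinear forms
\[
\langle f,g\rangle_\tau=\iint P_\tau(y)P_\tau(z)R(y-z)f(y)g(z)\,dy\,dz,\qquad
\{f,g\}_\tau=\iint \frac{P_\tau(y)P_\tau(z)}{|y-z|^2}f(y)g(z)\,dy\,dz .
\]
One has $P_\tau(y)P_\tau(z)=P_{\tau/2}(\frac{y+z}2)P_{2\tau}(y-z)$ and $4\tau|x|^{-2}P_{2\tau}(x)=\int_0^1b^{d/2-2}P_{2b\tau}(x)\,db$. These identities give
\begin{equation}\label{eq:id}
\{f,g\}_\tau=\frac1{4\tau}\int_0^1b^{d/2-2}\,P_{(1-b)\tau/2}\big[P_{b\tau}f\,P_{b\tau}g\big](0)\,db .
\end{equation}
For a stationary field $f$, the function $\rho\mapsto\|P_\rho f\|_p$ is nonincreasing. Define
\[
\|f\|_{(\tau)}^2=\int_0^1\|P_{b\tau}f\|_2^2\,b^{-3/4}\,db .
\]
This is nonincreasing in $\tau$ and dominates $\|P_\tau f\|_2^2$, while $\tau^{1/4}\|f\|^2_{(\tau)}$ is nondecreasing. By \eqref{eq:id}, $\E\{f,f\}_\tau\le\tau^{-1}\|f\|_{(\tau)}^2$.

Given $T\ge1$, $a\in(0,\frac18]$ and a nonincreasing function $Y\ge0$, put
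\[
[Y]_a=\sup_{0\le\rho\le T}\Big(\frac{1+\rho}T\Big)^aY(\rho),\qquad[Y]=[Y]_{1/8}.
\]
Direct integration shows that, for $0<\rho\le T$,
\begin{equation}\label{eq:gron}
\int_0^1Y(b\rho)\,b^{-3/4}db+\int_\rho^{5T}\!\!\int_0^1Y(b\tau)\,b^{-3/4}db\,\frac{d\tau}\tau\le C_a[Y]_a\,(T/\rho)^a .
\end{equation}
When $\kappa=2$, the function $\gamma(\tau)=\langle1,1\rangle_\tau=P_{2\tau}R(0)$ is positive, and dominated convergence gives
\begin{equation}\label{eq:q}
\gamma(\tau)\sim\frac1{2(d-2)\tau},\qquad q(T):=\int_0^T\gamma(\tau)\,d\tau\sim\frac{\log T}{2(d-2)} .
\end{equation}
We say that $\phi$ \emph{lives at scale $\tau$} if $|\phi|+\sqrt\tau\,|\nabla\phi|\le CP_{C\tau}$ for a fixed $C\ge1$.

\begin{lemma}\label{lem:kernel}
Let $\kappa=2$, let $\phi$ live at scale $\tau\ge1$, and put $G(y,z)=\phi(y)\phi(z)|y-z|^{-2}$.
\begin{enumerate}
\item[(i)] $\|G\|_{L^1}\lesssim\tau^{-1}$ and $\|G(\cdot+h)-G\|_{L^1}\lesssim\tau^{-1}(|h|^2/\tau)^{1/4}$ for $h\in\R^{2d}$.
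\item[(ii)] $\E\iint G(y,z)f(y)f(z)\,dy\,dz\lesssim\tau^{-1}\|f\|_{(\tau)}^2$ for stationary $f$.
\item[(iii)] For each $\delta>0$, $|\phi(y)\phi(z)R(y-z)-G|\le\delta|G|+G'$ with $\|G'\|_{L^1}\le C_\delta\tau^{-3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), scale to $\tau=1$ and take $|h|\le1$. The region $|y-z|\le4|h|$ contributes $O(|h|^{d-2})$. On its complement, the gradient bound gives $O(|h|\log(2/|h|))$.

By (i), the Fourier transform satisfies
\[
|\widehat G(k,-k)|\lesssim\tau^{-1}(1+\tau|k|^2)^{-1/4}\lesssim\tau^{-1}\int_0^1e^{-b\tau|k|^2}b^{-3/4}db.
\]
Integrating against the spectral measure of $f$ gives (ii). For (iii), note that $|R(x)-|x|^{-2}|\le\delta|x|^{-2}$ outside a ball depending on $\delta$, and that $d\ge3$.
\end{proof}

\subsection{Comparison of solutions}

Since $R$ is bounded, the usual maximum principle applies \cite[Theorem 5.12]{Krylov}: a solution of $\partial_tD=\frac12\Delta D+bD\xi$, with $b$ bounded and predictable, stays nonnegative if it starts so. (One applies It\^o's formula to a weighted $L^2$ norm of $D^-$.) Solutions of \eqref{eq:SHE} therefore keep their order.

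In particular, $u$ stays in the closure of the component of $\{\sigma>0\}$ containing $1$. We set $\sigma=0$ outside this component, so that $\sigma\ge0$ everywhere.

Let $v,v'$ be solutions started at time $0$. Let $v^\vee$ and $v^\wedge$ be the solutions started from $v_0\vee v_0'$ and $v_0\wedge v_0'$. We call $(v,v')$ a \emph{pair of size $K$} on $[0,T]$ if $v^\vee$, $v^\wedge$, $\sigma(v^\vee)$ and $\sigma(v^\wedge)$ are bounded by $K$ in $L^4(\Omega)$ on this interval. Any two solutions lying between $v^\wedge$ and $v^\vee$ then form a pair of size $CK$, from any starting time. We write
\[
D=v-v',\qquad\theta=\sigma(v)-\sigma(v'),\qquad\hD=v^\vee-v^\wedge\ge|D| .
\]

To \emph{split the pair at time $t$}, let $\tilde v$ be the solution started at time $t$ from $v_t\vee v_t'$. Put $D^1=\tilde v-v'$, $D^2=\tilde v-v$ and $Q=D^1\wedge D^2$, and let $\theta^1,\theta^2$ be the corresponding differences of $\sigma$. Then
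\begin{equation}\label{eq:split}
D^1=D^++Q,\qquad D^2=D^-+Q,\qquad0\le Q\le D^i\le\hD .
\end{equation}
We have $Q_t=0$ and $\E_tD^i_{t+s}=P_sD^i_t$. Hence
\begin{equation}\label{eq:L1}
\E_t|D_{t+s}|=P_s|D_t|-2\,\E_tQ_{t+s}\le P_s|D_t| .
\end{equation}

\begin{lemma}\label{lem:CO}
Let $v$ be a solution, $f$ a Lipschitz function, $s\le t$ and $\rho\ge0$. Then
\[
P_\rho f(v_t)(x)-\E_sP_\rho f(v_t)(x)=\int_s^t\!\!\int\psi_r(z)\,\xi(dr,dz),\qquad
|\psi_r(z)|\le|f|_{\rm Lip}\,P_{\rho+t-r}(x-z)\,\sigma(v_r(z)) .
\]
\end{lemma}

\begin{proof}
It suffices to take $\rho=0$. The Malliavin derivative of $v_t(x)$ at $(r,z)$ is $\sigma(v_r(z))\,w(t,x)$. Here $w$ solves $\partial_tw=\frac12\Delta w+\Sigma w\xi$, starting from $\delta_z$ at time $r$, and $\Sigma$ is an adapted process bounded by $L$. This is derived in \cite[proof of Lemma 2.8]{GHL}, and on a bounded time interval it needs no smallness condition.

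Approximating $\delta_z$ by heat kernels and using the maximum principle gives $w\ge0$. Therefore $\E_r|w(t,x)|=\E_rw(t,x)=P_{t-r}(x-z)$. The chain rule and the Clark--Ocone formula \cite[Proposition 6.3]{CKNP} finish the proof.
\end{proof}

\subsection{A first annihilation estimate}

For a pair, put $S(\rho,t)=\E[P_\rho D_t^+\,P_\rho D^-_t]$, so that
\begin{equation}\label{eq:S}
\|P_\rho|D_t|\|_2^2=\|P_\rho D_t\|_2^2+4S(\rho,t) .
\end{equation}
The next lemma says that $D$ has essentially one sign on scales up to a small power of the elapsed time.

\begin{lemma}\label{lem:crude}
Let $\kappa\ge2$. For a pair of size $K$ on $[0,4T]$ and $0<\rho\le T$,
\[
\frac1T\int_0^{3T}S(\rho,t)\,dt\lesssim K^2(1+\rho)^{1/8}(\rho/T)^{c} .
\]
The constants depend only on $d$, $R$ and $L$.
\end{lemma}

\begin{proof}
Split the pair at $t$ and put $m_s(x)=\E[D^1_{t+s}(x)D^2_{t+s}(0)]$. By the It\^o isometry and the bound $|\theta^i|\le LD^i$, the function $m$ is a mild solution of $\partial_sm=\Delta m+Vm$ with $|V|\le L^2|R|\le C_0(1+|x|^2)^{-1}$.

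Let $B$ be the Brownian motion with generator $\Delta$ started at $0$, with expectation $\mathbf E$, and let $A_\rho=\int_0^\rho(1+|B_s|^2)^{-1}ds$. By the Feynman--Kac formula,
\[
m_\rho(0)\ge\mathbf E[m_0(B_\rho)e^{-C_0A_\rho}],\qquad S(\rho,t)=\mathbf E\,m_0(B_\rho).
\]
As $d\ge3$, the function $\phi=(1+|x|^2)^{-1/4}$ satisfies $\Delta\phi\le-\frac14(1+|x|^2)^{-1}\phi$. Thus $\phi(B_s)e^{A_s/4}$ is a supermartingale, and Cauchy--Schwarz gives $\mathbf Ee^{A_\rho/8}\le(1+2d\rho)^{1/8}$. H\"older's inequality with $p=1/(1+8C_0)$ yields
\[
S(\rho,t)\lesssim m_\rho(0)^{p}\big(K^2(1+\rho)^{1/8}\big)^{1-p}.
\]
Finally, $m_\rho(0)\le\E[Q_{t+\rho}\hD_{t+\rho}]\lesssim K^{3/2}(\E Q_{t+\rho})^{1/2}$. By \eqref{eq:L1}, $2\E Q_{t+\rho}=\E|D_t|-\E|D_{t+\rho}|$, whose integral over $t$ is at most $\rho\,\E|D_0|$. Jensen's inequality concludes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

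The theorem follows from the next statement, in which $\nu=J(\eps^{-2})$ and $T=t_0\eps^{-2}$.

\begin{proposition}\label{prop:hom}
Under the hypotheses of Theorem~\ref{thm:main}, $\nu>0$ for small $\eps$. Moreover, uniformly over families $(\phi_s)$ living at scale $T$,
\[
\int_0^T\E\|\phi_s\,(\sigma(u_s)-\nu)\|_R^2\,ds=o(\nu^2a_\eps^2).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $Y^g=X^{\eps,g}-\cU^{\eps,g}$ and $g^\eps=\eps^dg(\eps\,\cdot)$. The mild formulation gives
\[
Y^g_t=\frac1{\nu a_\eps}\int_0^{t/\eps^2}\!\!\int P_{t/\eps^2-s}g^\eps(y)\,\big(\sigma(u_s(y))-\nu\big)\,\xi(ds,dy).
\]
Proposition~\ref{prop:hom} shows that $\sup_{t\le t_0}\|Y^g_t\|_2\to0$. The martingale $Y^g_t-\frac12\int_0^tY_s^{\Delta g}ds$ is the same stochastic integral with $g^\eps$ in place of $P_{t/\eps^2-s}g^\eps$. It therefore also tends to $0$ in $L^2$, and Doob's inequality gives \eqref{eq:main}.

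The processes $\cU^{\eps,g}$ are Gaussian, with $\E|\cU^{\eps,g}_t-\cU^{\eps,g}_s|^2\lesssim|t-s|$. Their driving noise has spatial covariance $(\eps a_\eps)^{-2}R(\cdot/\eps)$. For $\kappa<d$ this converges to $|x|^{-\kappa}$ as a tempered distribution, by dominated convergence. For $\kappa=d$ it converges to $\delta_0$, since $\int_{|x|\le r}R\sim\omega_d\log r$ and $|R(x)|\lesssim(1+|x|)^{-d}$. This gives the convergence in law.
\end{proof}

It remains to prove Proposition~\ref{prop:hom} and the claims about $Z$ and $\nu_\eps$.

\subsection{The case $\kappa>2$}

By the Burkholder--Davis--Gundy (BDG) inequality and \eqref{eq:PR}, every solution satisfies
\[
\|v_t\|_4\le\|v_0\|_4+C_R\sup_{s\le t}\|\sigma(v_s)\|_4 .
\]
Take $\beta_0=1/C_R$. Then $\sup_t\|v_t\|_4\lesssim1+\|v_0\|_4$. Similarly, $\|P_\rho(u_t-1)\|_2^2\lesssim\rho^{1-\kappa'/2}$ uniformly in $t$.

Let $D$ be the difference of the solutions started from $1$ at times $-t'$ and $-t$, where $t'>t$. From time $-t$ they form a pair of bounded size. By \eqref{eq:L1}, \eqref{eq:S} and Lemma~\ref{lem:crude},
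\[
(\E|D_0|)^2\le\frac1t\int_{-t}^0\|P_\rho|D_s|\|_2^2\,ds\lesssim\rho^{1-\kappa'/2}+(1+\rho)^{1/8}(\rho/t)^c .
\]
Taking for $\rho$ a small power of $t$ makes this $O(t^{-c})$. With the $L^4$ bound, this proves the $L^2$ convergence to a stationary solution $Z$. In particular $J(t)\to\E\sigma(Z)$.

Suppose that this limit were $0$. Since $\sigma\ge0$, interpolation would give $\|\sigma(u_t)\|_2\to0$. Then $\|u_t-1\|_2^2\lesssim\int_0^t(1+t-s)^{-\kappa'/2}\|\sigma(u_s)\|_2^2\,ds\to0$, so $J(t)\to\sigma(1)>0$. This is a contradiction.

By Lemma~\ref{lem:CO} and \eqref{eq:PR},
\[
\big|\E(\sigma(u_s(x))-\nu)(\sigma(u_s(0))-\nu)\big|\le(J(s)-\nu)^2+C(1+|x|)^{2-\kappa'} .
\]
The integral in Proposition~\ref{prop:hom} is therefore at most a constant times
\[
\int_0^T\!\!\int P_{CT}(x)(1+|x|)^{-\kappa}\Big((J(s)-\nu)^2+(1+|x|)^{2-\kappa'}\Big)dx\,ds=o(a_\eps^2).
\]
This completes the case $\kappa>2$.

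\subsection{The case $\kappa=2$}

Our main tool is the following estimate. Its right-hand side involves local averages of $D_0$, and not of $|D_0|$.

\begin{proposition}\label{prop:forget}
Let $\kappa=2$ and $T\ge1$. For a pair of size $K$ on $[0,5T]$ and any $\eta\in(0,1]$,
\begin{align}
(\E|D_T|)^2&\lesssim\|D_0\|_{(T)}^2+K^2T^{-c},\label{eq:F1}\\
\frac1T\int_0^T\|P_T\theta_t\|_2^2\,dt&\lesssim\eta^2\|D_0\|_{(T)}^2+K^2T^{-c\eta^2}.\label{eq:F2}
\end{align}
The constants depend only on $d$, $R$ and $L$.
\end{proposition}

We first use it to show that $K$ grows more slowly than any power of $T$. This is the only place where sublinearity enters.

\begin{lemma}\label{lem:mom}
If $\ell=0$, then for every $a>0$ every solution satisfies $\|v_t\|_4\le C_a(1+t)^a(1+\|v_0\|_4)$.
\end{lemma}

\begin{proof}
Given $\delta>0$, choose $M\ge1$ such that $\sigma\le\delta f$, where $f(v)=M+|v|$. Put $\mu(T)=M+\sup_{t\le T}\E|u_t-1|$. Comparing $u$ with a solution restarted from $1$ and using \eqref{eq:L1} gives $\mu(2T)\le2\mu(T)$.

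Let $Y(\rho)=\sup_{t\le T}\|P_\rho f(v_t)\|_4^2$. By \eqref{eq:L1}, $\E_0|v_t|\le\E|u_t|+P_t|v_0-1|$. Lemma~\ref{lem:CO}, the BDG inequality and \eqref{eq:id} then give, for $0\le\rho\le T$,
\[
Y(\rho)\lesssim(\mu(T)+\|v_0\|_4)^2+\delta^2Y(0)\mathbf 1_{\rho<1}+\delta^2\int_{\rho\vee1}^{2T}\!\int_0^1Y(b\tau)b^{-3/4}db\,\frac{d\tau}\tau .
\]
By \eqref{eq:gron}, if $a\le\frac18$ and $\delta\le\delta(a)$, then
\begin{equation}\label{eq:mom1}
[Y]_a\lesssim(\mu(T)+\|v_0\|_4)^2 ,
\end{equation}
with a constant independent of $\delta$ and $M$. It remains to bound $\mu$.

For $s\le T$, pair $u$ with the solution restarted from $1$ at time $s$. Two applications of \eqref{eq:mom1} show that this pair has size $K\lesssim T^a\mu(T)$ on $[s,s+5T]$. The It\^o isometry, \eqref{eq:gron} and \eqref{eq:mom1} with exponent $\frac18$ give $\|P_\rho(u_s-1)\|_2^2\lesssim\delta^2\mu(T)^2(T/\rho)^{1/8}$ for $\rho\le T$. Hence $\|u_s-1\|_{(T)}\lesssim\delta\mu(T)$.

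Take $a\le c/4$, with $c$ as in \eqref{eq:F1}. That estimate yields
\[
\E|u_{T+s}-1|\le\E|u_T-1|+C(\delta+T^{-c/4})\mu(T).
\]
So $\mu(2T)\le(1+C\delta+CT^{-c/4})\mu(T)$, and therefore $\mu(T)\le C_\delta T^{C\delta}$. Since $\delta$ is arbitrary, \eqref{eq:mom1} proves the lemma.
\end{proof}

In the rest of this section, all pairs thus have size $K=T^{o(1)}$. Define
\[
\bar J_T=\frac1T\int_0^TJ(t)\,dt,\qquad x_T(\rho)=\frac1T\int_0^T\|P_\rho\sigma(u_t)-\bar J_T\|_2^2\,dt .
\]

\begin{lemma}\label{lem:conc}
As $T\to\infty$, we have $\bar J_T\ge T^{-o(1)}$, $[x_T]=o(\bar J_T^2)$ and $J(T)\sim\bar J_T$. Moreover, $J(bT)/J(T)\to1$ locally uniformly in $b>0$.
\end{lemma}

\begin{proof}
\emph{Step 1: the lower bound.} We have $\sigma(1)\le J(t)+L\|u_t-1\|_2$ and $\|\sigma(u_s)\|_2^2\lesssim J(s)^{2/3}K^{4/3}$. Averaging in time and using the It\^o isometry gives
\[
\sigma(1)\le\bar J_T+C\bar J_T^{1/3}K^{2/3}\sqrt{\log T}.
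\]
Hence $\bar J_T\ge T^{-o(1)}$.

\emph{Step 2: concentration.} Write $x=x_T$ and $z=\bar J_T^2+x$, so that $z(\rho)=\frac1T\int_0^T\|P_\rho\sigma(u_t)\|_2^2dt$. Since $\sigma\ge0$, the It\^o isometry and \eqref{eq:id} give, for all $r>0$,
\begin{equation}\label{eq:u}
\frac1T\int_0^T\|P_r(u_t-1)\|_2^2\,dt\lesssim\int_r^{r+T}\!\!\int_0^1z(b\tau)b^{-3/4}db\,\frac{d\tau}\tau .
\end{equation}
For $r\le T$ this is $O([z](T/r)^{1/8})$, by \eqref{eq:gron}.

Fix $\delta\in(0,\frac12)$ and $\rho\in[\sqrt T,T]$. Set $T_1=\delta\rho$, $\Xi=[z](T/\rho)^{1/8}$ and $F_t=P_\rho\sigma(u_t)$. For $s\le T_1$, Lemma~\ref{lem:CO} gives
\[
\frac1T\int_0^T\|F_t-\E_{(t-s)^+}F_t\|_2^2\,dt\lesssim\frac{T_1}\rho\int_0^1z(b\rho)b^{-3/4}db\lesssim\delta\,\Xi .
\]
Now pair $u$ with the solution restarted from $1$ at time $t$. Then $\E_tF_{t+s}-J(s)=\E_tP_\rho\theta_{t+s}$. Apply \eqref{eq:F2} with time horizon $T_1$ and $\eta=\delta$, and then use \eqref{eq:u}:
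\[
\frac1T\int_0^T\frac1{T_1}\int_0^{T_1}\|\E_tF_{t+s}-J(s)\|_2^2\,ds\,dt\lesssim\delta^{2-1/8}\,\Xi+C_\delta K^2T^{-c\delta^2}.
\]
Together with $\E_0F_t=J(t)$, these two bounds give
\[
\mathcal R:=\frac1{T_1}\int_0^{T_1}\frac1T\int_0^T\|F_t-J(s\wedge t)\|_2^2\,dt\,ds\lesssim\delta\,\Xi+C_\delta K^2T^{-c\delta^2}.
\]
Keeping only $t\ge T/2$ shows that $\frac1{T_1}\int_0^{T_1}J^2\lesssim\mathcal R+\Xi$. Replacing $J(s\wedge t)$ by $J(s)$ in $\mathcal R$ therefore costs $O(\mathcal R+\delta\,\Xi)$.

The constant $\bar J_T$ is the mean of $F_t$ over time and randomness. So $x(\rho)\le\frac1T\int_0^T\|F_t-J(s)\|_2^2dt$ for every $s$, and we obtain $x(\rho)\lesssim\delta\,\Xi+C_\delta K^2T^{-c\delta^2}$. For $\rho\le\sqrt T$ we use $x\lesssim K^2$. Altogether,
\[
[x]\lesssim\delta\big(\bar J_T^2+[x]\big)+C_\delta K^2T^{-c\delta^2}.
\]
As $\delta$ is arbitrary, Step 1 gives $[x]=o(\bar J_T^2)$. In particular $\frac1T\int_0^T|J-\bar J_T|^2=o(\bar J_T^2)$. It follows that $\bar J_{bT}/\bar J_T\to1$ locally uniformly in $b>0$.

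\emph{Step 3: a fixed time.} Restart from $1$ at time $s\le T$. By \eqref{eq:F1},
\[
|J(T+s)-J(T)|^2\lesssim\|u_s-1\|_{(T)}^2+K^2T^{-c}.
\]
Average over $s\in[0,bT]$ with $b\in(0,1)$ fixed, and use \eqref{eq:u} and Step 2 with time horizon $bT$. For large $T$, the average of the right-hand side is at most
\[
C\bar J_T^2\int_0^1\log(1+b/r)\,(1+b/r)^{1/8}\,r^{-3/4}\,dr+o(\bar J_T^2).
\]
The integral tends to $0$ with $b$. By Step 2, the mean of $J$ over $[T,T+bT]$ is $\bar J_T(1+o(1))$. Hence $J(T)\sim\bar J_T$, and the last claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hom} for $\kappa=2$]
Put $f_s=\sigma(u_s)-\nu$, so that $|f_s|\le\sigma(u_s)+\nu$. Lemma~\ref{lem:kernel} and \eqref{eq:id} give
\[
\E\|\phi_sf_s\|_R^2\lesssim T^{-1}\big(\|f_s\|_{(T)}^2+\delta\|\sigma(u_s)+\nu\|_{(T)}^2\big)+C_\delta K^2T^{-3/2}.
\]
By Lemma~\ref{lem:conc} and \eqref{eq:gron}, the integral over $s\in[0,T]$ is $o(\nu^2)+O(\delta\nu^2)$. Now let $\delta\to0$. Lemma~\ref{lem:conc} also shows that $\nu$ is positive for small $\eps$ and slowly varying.
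\end{proof}

\section{Annihilation at the critical decay rate}\label{sec:annih}

In this section we prove Proposition~\ref{prop:forget}. Throughout, $\kappa=2$ and constants depend only on $d$, $R$ and $L$, unless a subscript indicates otherwise.

\subsection{The effective Lipschitz constant}

\begin{lemma}\label{lem:lip}
Let $r\ge2$, $h=\sqrt r$ and $\eta\in(0,1]$. For a pair of size $K$ on $[0,2h]$,
\[
\Big(\frac1h\int_0^h|P_r\theta_s|^2ds\Big)^{1/2}\le\eta\,P_r|D_0|+\cE,\qquad\|\cE\|_4\lesssim Kr^{-c\eta^2}.
\]
\end{lemma}

\begin{proof}
Put $j(s)=\E_0P_r\theta_s(0)$ and $\bar\jmath=(\frac1h\int_0^hj^2)^{1/2}$. Lemma~\ref{lem:CO}, applied to $v$ and to $v'$, gives $\|P_r\theta_s-j(s)\|_4\lesssim K\sqrt{h/r}$ for $s\le h$. It is therefore enough to bound $\bar\jmath$.

Let $e=\mathbf 1_{[0,h]}\,j/\bar\jmath$, with $e=0$ if $\bar\jmath=0$. This function is $\F_0$-measurable. Let $\Psi^e$ solve $\partial_t\Psi^e=\frac12\Delta\Psi^e+e(t)\xi$ with $\Psi^e_0=0$. We estimate
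\[
\mathcal C=\frac1h\int_0^{2h}P_r\big(\E_0[D_t\Psi^e_t]\big)(0)\,dt
\]
from below and from above.

By the It\^o isometry, $\E_0[D_t\Psi^e_t]=\int_0^te(s)\,G_{t-s}*\E_0\theta_s\,ds$, where $G_\tau(y)=P_\tau(y)\,(P_\tau R)(y)$. We have $\int G_\tau=\gamma(\tau)$ and $|G_\tau|\lesssim(1+\tau)^{-1}P_\tau$. Hence
\[
\|P_r*G_\tau-\gamma(\tau)P_r\|_{L^1}\lesssim(1+\tau)^{-1}\sqrt{\tau/r}.
\]
Use $ej\ge0$ for the main term, and Cauchy--Schwarz in $s$ with $\frac1h\int e^2\le1$ for the error. This gives
\begin{equation}\label{eq:low}
\mathcal C\ge q(h)\,\bar\jmath-\cE',\qquad\|\cE'\|_4\lesssim K\sqrt{h/r}.
\end{equation}

Given $\F_0$, the variable $\Psi^e_t(x)$ is centred Gaussian with variance $V(t)=\int_0^te(s)^2\gamma(t-s)ds$, and $\frac1h\int_0^{2h}V\le q(2h)$. For $\lambda\ge0$ one has $\|(|\mathcal N|-\lambda)^+\|_2\le e^{-\lambda^2/4}$. So, by \eqref{eq:L1},
\[
\E_0[D_t\Psi^e_t]\le\sqrt{V(t)}\Big(\lambda P_t|D_0|+e^{-\lambda^2/4}(\E_0D_t^2)^{1/2}\Big).
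\]
Apply $P_r$, use $\|P_{r+t}-P_r\|_{L^1}\lesssim h/r$, and apply Cauchy--Schwarz in $t$:
\[
\mathcal C\lesssim\sqrt{q(2h)}\,\big(\lambda P_r|D_0|+\cE''\big),\qquad\|\cE''\|_4\lesssim K\big(\lambda h/r+e^{-\lambda^2/4}\big).
\]
By \eqref{eq:q}, both $q(h)$ and $q(2h)$ are of order $\log r$. Compare with \eqref{eq:low} and take $\lambda=c\eta\sqrt{\log r}$.
\end{proof}

We restate this as a bound on the covariation of two differences.

\begin{lemma}\label{lem:bracket}
Let $(D^i,\theta^i)$, $i=1,2$, come from two pairs of size $K$ on $[0,t]$. Let $\rho\ge4$, $\eta\in(0,1]$ and $\tau_s=\rho+t-s$. Then
\[
\int_0^t|\langle\theta^1_s,\theta^2_s\rangle_{\tau_s}|\,ds\le C\eta^2\int_0^t\{|D^1_s|,|D^2_s|\}_{\tau_s}\,ds+\cE,\qquad\|\cE\|_2\le C_\eta K^2\rho^{-c\eta^2}\log(2+t/\rho).
\]
\end{lemma}

\begin{proof}
Call a term \emph{negligible} if its $L^2$ norm at time $s$ is at most $C_\eta K^2\rho^{-c\eta^2}/\tau_s$. Put $r=\sqrt\rho$ and $h=\sqrt r$.

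By Lemma~\ref{lem:kernel}(iii) with $\delta=\eta^2$, we may replace $\langle\cdot,\cdot\rangle$ by $\{\cdot,\cdot\}$. The cost is $L^2\eta^2\{|D^1_s|,|D^2_s|\}_{\tau_s}$ plus a negligible term. By Lemma~\ref{lem:kernel}(i), inserting or removing $P_r$ in both arguments of $\{\cdot,\cdot\}_{\tau_s}$ also makes a negligible change.

Let $s\le t-2h$ and $s'\in[s,s+h]$. Then $P_{\tau_{s'}}\lesssim P_{\tau_s}$. Apply Cauchy--Schwarz in $s'$ and then Lemma~\ref{lem:lip} from time $s$, at each point of space:
\[
\frac1h\int_s^{s+h}|\{P_r\theta^1_{s'},P_r\theta^2_{s'}\}_{\tau_{s'}}|\,ds'\lesssim\big\{\eta P_r|D^1_s|+\cE^1,\ \eta P_r|D^2_s|+\cE^2\big\}_{\tau_s}.
\]
The last form equals $\eta^2\{|D^1_s|,|D^2_s|\}_{\tau_s}$ up to a negligible term. Integrating over $s$ covers all times $s'$ outside a set of length $3h$. That set contributes $O(K^2h/\rho)$ in $L^2$.
\end{proof}

\subsection{Conditional moments}

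We need an estimate beyond second moments whose right-hand side contains only second moments. For this we use the norm
\[
\tn X=\big\|(\E_0X^4)^{1/4}\big\|_2 ,
\]
which lies between $\|X\|_2$ and $\|X\|_4$. In this subsection and the next, the pair has size $K$ on $[0,4T]$, and
\[
A=\|\,|D_0|\,\|_{(T)}^2+K^2T^{-c}
\]
for a sufficiently small $c>0$. Note that $A\lesssim K^2$. The statements are trivial for bounded $T$.

\begin{lemma}\label{lem:mixed}
For $0<\rho\le T$, $\displaystyle\ \frac1T\int_0^{4T}\tn{P_\rho\hD_t}^2\,dt\lesssim(T/\rho)^{1/8}A$.
\end{lemma}

\begin{proof}
Call the left-hand side $Y(\rho)$. It is nonincreasing and $O(K^2)$. The term $P_{\rho+t}\hD_0=P_{\rho+t}|D_0|$ in the mild formulation is $\F_0$-measurable, so its two norms $\tn\cdot$ and $\|\cdot\|_2$ agree.

For the stochastic integral, use the BDG inequality conditionally on $\F_0$, then Lemma~\ref{lem:bracket}, and then \eqref{eq:id} with the conditional Minkowski inequality. For $4\le\rho\le T$ this gives
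\[
Y(\rho)\lesssim\|\,|D_0|\,\|_{(T)}^2+\eta^2\int_\rho^{5T}\!\!\int_0^1Y(b\tau)b^{-3/4}db\,\frac{d\tau}\tau+C_\eta K^2\rho^{-c\eta^2}\log(2+4T/\rho).
\]
By \eqref{eq:gron}, $[Y]\lesssim\|\,|D_0|\,\|_{(T)}^2+\eta^2[Y]+C_\eta K^2T^{-c\eta^2}$. Fixing a small $\eta$ proves the lemma.
\end{proof}

\subsection{Annihilation at all scales}

Let $w(t)=T^{-2}(T-|t-2T|)^+$, a probability density on $[T,3T]$. Put $\bar S(\rho)=\int w(t)S(\rho,t)\,dt$.

\begin{lemma}\label{lem:seg}
For $0<\rho\le T$, $\ \bar S(\rho)\lesssim(\rho/T)^{1/8}A+K^2T^{-c}$.
\end{lemma}

\begin{proof}
Split the pair at time $t$. For $0\le s\le T$ put
\[
\bar S_s(\rho)=\int w(t)\,\E[P_\rho D^1_{t+s}\,P_\rho D^2_{t+s}]\,dt,
\]
where $D^1,D^2$ depend on $t$. Thus $\bar S_0=\bar S$.

\emph{Step 1: little mass is annihilated in a short time.} We claim that
\begin{equation}\label{eq:err}
|\bar S_s(\rho)-\bar S(\rho)|\lesssim(s/T)^{1/4}(T/\rho)^{1/8}A,\qquad0<\rho\le T.
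\end{equation}
Put $U=P_\rho Q_{t+s}$ and $\Gamma=P_\rho\hD_{t+s}$, so that $U\le\Gamma$. By \eqref{eq:split},
\[
0\le\E[P_\rho D^1_{t+s}P_\rho D^2_{t+s}]-S(\rho,t+s)\le2\E[U\Gamma].
\]
Furthermore,
\[
\E[U\Gamma]\le\E\big[(\E_0U)^{1/2}(\E_0\Gamma^3)^{1/2}\big]\le\|\E_0Q_{t+s}\|_2^{1/2}\,\tn\Gamma^{3/2}.
\]
Let $f_t=\E_0|D_t|$. By \eqref{eq:L1}, $2\E_0Q_{t+s}=P_sf_t-f_{t+s}\ge0$, and hence $4\|\E_0Q_{t+s}\|_2^2\le\|f_t\|_2^2-\|f_{t+s}\|_2^2$. The integral of the latter over $t\in[T,3T]$ is at most
\[
s\|f_T\|_2^2\le s\|P_T|D_0|\|_2^2\le sA.
\]
H\"older's inequality in $t$ and Lemma~\ref{lem:mixed} now bound $\int w\,\E[U\Gamma]$ by the right-hand side of \eqref{eq:err}. Finally, $|w'|\le T^{-2}$. So replacing $S(\rho,t+s)$ by $S(\rho,t)$ costs $O((s/T)(T/\rho)^{1/8}A)$, again by Lemma~\ref{lem:mixed}. This proves the claim.

\emph{Step 2: doubling the scale.} By the It\^o isometry,
\[
\bar S_\rho(\rho)=\bar S(2\rho)+\int w(t)\int_0^\rho\E\langle\theta^1_{t+s},\theta^2_{t+s}\rangle_{2\rho-s}\,ds\,dt .
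\]
Apply Lemma~\ref{lem:bracket} and \eqref{eq:id} to the last term, and use \eqref{eq:err} to replace each $\bar S_s$ by $\bar S$. Write $S^*(\rho)=\sup_{\rho'\le\rho}\bar S(\rho')$. For $8\le\rho\le T/2$ we get
\[
S^*(2\rho)\le S^*(\rho)+C\eta^2S^*(2\rho)+C(\rho/T)^{1/8}A+C_\eta K^2\rho^{-c_1\eta^2}.
\]
Thus there are constants $C_1,\eta_0>0$ such that, for $\eta\le\eta_0$,
\begin{equation}\label{eq:rec}
S^*(2\rho)\le2^{C_1\eta^2}S^*(\rho)+C(\rho/T)^{1/8}A+C_\eta K^2\rho^{-c_1\eta^2}.
\end{equation}
We take $\eta_0$ so small that $C_1\eta_0^2\le\frac1{16}$.

\emph{Step 3: iteration.} By Lemma~\ref{lem:crude} there is $\alpha_0\in(0,1)$ such that $S^*(T^{\alpha_0})\lesssim K^2T^{-c}$. Put $\Delta=c_1\alpha_0/(2C_1)$.

Suppose that $S^*(T^\alpha)\lesssim K^2T^{-p}$ for some $\alpha\in[\alpha_0,1)$ and $p>0$. Choose $\eta\le\eta_0$ with $c_1\alpha_0\eta^2\le p$, and iterate \eqref{eq:rec}. For $T^\alpha\le\rho\le T^{\alpha+\Delta}\wedge T$,
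\[
S^*(\rho)\lesssim K^2\,T^{C_1\eta^2\Delta-c_1\alpha_0\eta^2}\log T+(\rho/T)^{1/8}A .
\]
The exponent of $T$ in the first term is negative, by the choice of $\Delta$. If $\alpha+\Delta<1$, the hypothesis therefore holds at $\alpha+\Delta$ with a new $p>0$. After at most $\lceil1/\Delta\rceil$ steps we reach $\rho=T$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:forget}}

Put $\lambda(t)=\|\,|D_t|\,\|_{(t)}^2\lesssim K^2$. Fix $\tau\le T$ and $\zeta\in(0,1)$. We apply Lemmas~\ref{lem:mixed} and~\ref{lem:seg} to the pair started at time $\tau$, with time horizon $\tau$. Then $A=\lambda(\tau)+K^2\tau^{-c}$, and the weight becomes $w_\tau(t)=\tau^{-2}(\tau-|t-3\tau|)^+$.

For $t\ge\tau$ we have $\lambda(t)\le\int_0^1\|P_{b\tau}|D_t|\|_2^2\,b^{-3/4}db$. For $b\le\zeta$ we use Lemma~\ref{lem:mixed}. For $b\ge\zeta$ we use monotonicity in $b$, then \eqref{eq:S} and Lemma~\ref{lem:seg}. This gives
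\[
\int w_\tau\lambda\le4\int w_\tau(t)\|P_{\zeta\tau}D_t\|_2^2\,dt+C\zeta^{1/8}\lambda(\tau)+CK^2\tau^{-c}.
\]
Assume $\zeta\tau\ge4$. For $t\in[2\tau,4\tau]$, the It\^o isometry and Lemma~\ref{lem:bracket} give
\[
\|P_{\zeta\tau}D_t\|_2^2\le\|P_\tau D_0\|_2^2+\frac{C\eta^2}{\zeta^{5/4}\tau}\int_0^{4\tau}\|\,|D_s|\,\|_{(\tau)}^2\,ds+C_{\zeta,\eta}K^2\tau^{-c\eta^2}.
\]
For $s\le\tau$ the integrand is at most $\lambda(s)$. The integral over $[\tau,4\tau]$ is $O(\tau A)$, by Lemma~\ref{lem:mixed}. Hence
\[
\int w_\tau\lambda\le4\|P_\tau D_0\|_2^2+C\big(\zeta^{1/8}+\eta^2\zeta^{-5/4}\big)\Big(\lambda(\tau)+\frac1\tau\int_0^\tau\lambda\Big)+C_{\zeta,\eta}K^2\tau^{-c\eta^2}.
\]
This also holds when $\zeta\tau<4$, because of the last term.

Multiply by $\tau^{-3/4}$ and integrate over $\tau\in(0,T)$; we may assume $c<\frac14$. The left-hand side is then at least $c\int_0^T\lambda(t)t^{-3/4}dt$. On the right,
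\[
\int_0^T\tau^{-7/4}\int_0^\tau\lambda(t)\,dt\,d\tau\le\frac43\int_0^T\lambda(t)t^{-3/4}dt .
\]
Choose $\zeta$ small and then $\eta$ small, so that the terms in $\lambda$ can be absorbed. We obtain
\begin{equation}\label{eq:key}
\frac1T\int_0^T\|P_T|D_t|\|_2^2\,dt\le T^{-1/4}\int_0^T\lambda(t)t^{-3/4}dt\lesssim\|D_0\|_{(T)}^2+K^2T^{-c}.
\end{equation}
Since $\E|D_t|$ is nonincreasing, \eqref{eq:F1} follows.

For \eqref{eq:F2}, apply Lemma~\ref{lem:lip} with $r=T$ from each starting time $t\in[0,T]$. Square, take expectations, integrate over $t$, and use \eqref{eq:key}. The times $[0,\sqrt T]$, which are not fully covered, contribute $O(K^2T^{-1/2})$. \qed

\section{The effective noise strength and sharpness}\label{sec:nu}

\subsection{Reduction to a one-dimensional problem}

In both cases of Theorem~\ref{thm:nu} we may take $\sigma$ bounded. By the BDG inequality, the pairs below then have size $K\lesssim\sqrt{\log T}$. Put $m_\rho(t,x)=\E_{t-\rho}\,\sigma(u_t(x))$ and $\Psi^t_s=\E_s\Psi_t(0)$, and define $\cE_t$ by
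\begin{equation}\label{eq:FB}
u_t(0)=1+\int_0^tm_{t-s}(t,0)\,d\Psi^t_s+\cE_t .
\end{equation}
With $\cE_t=0$, this is the forward-backward SDE of \cite{DHL}, up to a time change.

\begin{lemma}\label{lem:FB}
For large $T$, $\ \frac1T\int_0^T\|\cE_t\|_2^2\,dt\lesssim\bar J_T\log\log T+1/\log T$.
\end{lemma}

\begin{proof}
We have $\|\cE_t\|_2^2=\int_0^t\E\langle f,f\rangle_\tau\,d\tau$, where $f(y)=\sigma(u_{t-\tau}(y))-m_\tau(t,0)$. For any random field $f$, \eqref{eq:PR} gives
\begin{equation}\label{eq:triv}
\E\langle f,f\rangle_\tau\lesssim\frac1{1+\tau}\,\sup_y\frac{\|f(y)\|_2^2}{1+|y|^2/\tau}.
\end{equation}
Let $n=(\log T)^B$ with $B$ large. Since $\|\sigma(u_s)\|_2^2\lesssim J(s)$, the scales $\tau\notin[n,T/n^2]$ contribute $O(\bar J_T\log n)$. For the other scales, the times $t\le2n\tau$ contribute $O(n^{-1}\log T)$.

In the remaining region put $s=t-\tau$ and write $f=f_1+f_2+f_3+f_4$, where
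\begin{align*}
f_1&=\sigma(u_s(y))-m_{\tau/n}(s,y),&f_2&=m_{\tau/n}(s,y)-m_{n\tau}(s,y),\\
f_3&=m_{n\tau}(s,y)-m_{(n+1)\tau}(t,0),&f_4&=m_{(n+1)\tau}(t,0)-m_\tau(t,0).
\end{align*}
By Lemma~\ref{lem:CO}, $|\E f_1(y)f_1(z)|\lesssim1\wedge\tau/(n|y-z|^2)$. Hence $\E\langle f_1,f_1\rangle_\tau\lesssim\tau^{-1}n^{-1/4}$.

The terms $f_2$ and $f_4$ are martingale increments. For instance, $\|f_2\|_2^2=\|m_{\tau/n}(s,0)\|_2^2-\|m_{n\tau}(s,0)\|_2^2$. For fixed $s$, its integral against $d\tau/\tau$ telescopes and is $O(J(s)\log n)$. So $f_2$ and $f_4$ contribute $O(\bar J_T\log n)$.

For $f_3$, put $s_0=s-n\tau$ and let $v'$ be the solution started at time $s_0+\tau$ from $u_{s_0}(\cdot+y)$. Given $\F_{s_0}$, the variable $v'_t(0)$ has the law of $u_s(y)$. Hence $\E|f_3|\le L\,\E|u_t-v_t'|$. The initial difference $D_{\rm in}=u_{s_0+\tau}-u_{s_0}(\cdot+y)$ satisfies
\[
\|P_\rho D_{\rm in}\|_2^2\lesssim K^2\big(1\wedge(\tau+|y|^2)/\rho\big).
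\]
Since $f_3$ is bounded, \eqref{eq:F1} with time horizon $n\tau$ gives $\|f_3\|_2^2\lesssim\E|f_3|\lesssim Kn^{-c}(1+|y|^2/\tau)$. By \eqref{eq:triv}, $f_1$ and $f_3$ together contribute $O(n^{-c}(\log T)^{3/2})$. This is $O(1/\log T)$ for large $B$.
\end{proof}

The next lemma is a comparison form of the four step scheme \cite{MPY}.

\begin{lemma}\label{lem:barrier}
Let $B$ be a Brownian motion on $[0,1]$ and let $N\ge0$ be a bounded continuous martingale in the same filtration. Let $\Gamma=\Gamma_0+\int N\,dB$, with $N_0$ and $\Gamma_0$ deterministic. Let $O$ be an open interval containing $\Gamma_0$. Let $H(s,b)$ be bounded and continuous on $[0,1]\times\R$, zero for $b\notin O$, and positive and smooth for $b\in O$, where it satisfies
\begin{equation}\label{eq:PDE}
\partial_sH+\tfrac12H^2\partial_b^2H=0,\qquad|H\partial_b^2H|\le C_H .
\end{equation}
Then $H(0,\Gamma_0)-N_0\le e^{C_H}\E(H(1,\Gamma_1)-N_1)^+$. If $O=\R$ and $\sup N\le C'\inf H$, then also $N_0-H(0,\Gamma_0)\le e^{C_H(1+C')}\E(N_1-H(1,\Gamma_1))^+$.
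\end{lemma}

\begin{proof}
Until $\Gamma$ leaves $O$, the process $Y_s=H(s,\Gamma_s)-N_s$ has drift $-\frac12\partial_b^2H\,(N+H)\,Y$. Where $Y>0$ we have $N<H$, so the coefficient of $Y$ is bounded by $C_H$. By Tanaka's formula, $e^{C_Hs}Y_s^+$ is a bounded submartingale up to the exit time, at which it vanishes. This proves the first claim. The same argument applied to $Y^-$ proves the second.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nu}}

Let $T=\eps^{-2}$. Choose $t\in[T/2,T]$ at which $\|\cE_t\|_2^2$ obeys the bound of Lemma~\ref{lem:FB}. By Lemma~\ref{lem:conc}, $J(t)\sim J(T)$. By \eqref{eq:q}, $q:=q(t)\sim\log(1/\eps)/(d-2)$.

A deterministic time change turns $\Psi^t/\sqrt q$ into a standard Brownian motion $B$ on $[0,1]$. It turns $s\mapsto m_{t-s}(t,0)$ into a bounded continuous martingale $M\ge0$ with $M_0=J(t)$ and $M_1=\sigma(u_t)$.

\medskip\noindent\emph{Case (a).} Take $N=M$ and $\Gamma_0=q^{-1/2}$. By \eqref{eq:FB}, $\Gamma_1-u_t/\sqrt q\to0$ in $L^2$.

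For small $\delta>0$, choose smooth functions $\varsigma^\pm:\R\to[\frac12\inf\sigma,2\sup\sigma]$ as follows. For $|b|\ge3\delta$ they equal $(1\pm\delta)\sigma_{\sgn b}$. For all large $q$, they satisfy $\varsigma^-(b)\le\sigma(\sqrt q\,b')\le\varsigma^+(b)$ whenever $|b-b'|\le\delta$. For either sign, let $\Lambda$ solve $\Lambda'=\varsigma^\pm(\Lambda)$ with $\Lambda(0)=0$, and define $H^\pm$ by
\[
X(s,y)=\E\Lambda(y+\sqrt{1-s}\,\mathcal N),\qquad H^\pm(s,X(s,y))=\partial_yX(s,y).
\]
This is the classical linearising change of variables of \cite{BK}, and $X(s,y+B_s)$ is a martingale of the type introduced in \cite{Bass}.

Differentiating and using $\partial_sX=-\frac12\partial_y^2X$ shows that $H^\pm$ solves \eqref{eq:PDE}, with $H\partial_b^2H=\partial_y^2\log\partial_yX$ bounded. Also $H^\pm(1,\cdot)=\varsigma^\pm$, and $H^\pm$ is bounded away from $0$ and $\infty$. Lemma~\ref{lem:barrier} gives
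\[
H^-(0,0)\le\liminf_{T\to\infty}J(T)\le\limsup_{T\to\infty}J(T)\le H^+(0,0).
\]
As $\delta\to0$, $\Lambda(y)\to\sigma_+y^+-\sigma_-y^-$, and $\Lambda'(y)\to\sigma_{\sgn y}$ boundedly for $y\neq0$. Both bounds therefore tend to $\sigma_+\Phi(y_*)+\sigma_-\Phi(-y_*)$. This expression is homogeneous of degree one in $\sigma$, so restoring $\beta$ gives (a).

\medskip\noindent\emph{Case (b).} We have $\E[u_s\Psi_s]=\int_0^sJ(r)\gamma(s-r)\,dr$, and $u$ is bounded. So
\[
\bar J_T\,q(T)\le\frac1T\int_0^{2T}\E[u_s\Psi_s]\,ds\lesssim\sqrt{q(T)} .
\]
By Lemma~\ref{lem:FB} it follows that $\|\cE_t\|_2\to0$. Take $N=\sqrt q\,M$ and $\Gamma_0=1$, so that $\Gamma_1=u_t-\cE_t$. Put $p=(1-v_-)/(v_+-v_-)$.

For the upper bound, $N_0=\E[\Gamma_1B_1]=\E[u_tB_1]+o(1)$. Among variables with values in $[v_-,v_+]$ and mean $1$, the covariance with $B_1$ is largest for the one equal to $v_+$ on $\{B_1>-\Phi^{-1}(p)\}$ and to $v_-$ elsewhere. Hence $\limsup N_0\le(v_+-v_-)\mathcal I(p)$.

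For the lower bound, let $O=(v_-+2\delta,v_+-2\delta)$ and
\[
H(s,b)=\frac{|O|}{\sqrt{1+\delta-s}}\;\mathcal I\Big(\frac{b-\inf O}{|O|}\Big),\qquad b\in O.
\]
Since $\mathcal I\mathcal I''=-1$, this satisfies \eqref{eq:PDE}. If $\Gamma_1\in O$ and $|\cE_t|\le\delta$, then $N_1=\sqrt q\,\sigma(u_t)\ge\sup H$ for large $T$. Lemma~\ref{lem:barrier} gives $\liminf N_0\ge H(0,1)$, and $H(0,1)\to(v_+-v_-)\mathcal I(p)$ as $\delta\to0$. Since $N_0=\sqrt q\,J(t)$, this proves (b). \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

If $\kappa=2$ and $\sigma(v)=v$, then $\nu_\eps=a_\eps=1$ and $u\ge0$. For $g\ge0$, the variable $X^{\eps,g}_t$ is thus bounded below uniformly in $\eps$. It cannot converge to a nondegenerate Gaussian variable.

Now let $\kappa<2$ and put $V^\eps(t,x)=\eps^{1-\kappa/2}(u(t/\eps^2,x/\eps)-1)$. This solves the heat equation forced by a bounded adapted coefficient times a noise with covariance $\eps^{-\kappa}R(\cdot/\eps)=O(|x|^{-\kappa})$. By the BDG inequality and Kolmogorov's criterion, $V^\eps$ has bounded moments and is tight in $C(\R_+\times\R^d)$. Since $\inf\sigma>0$, the covariance of $\langle V^\eps_t,g\rangle$ with the corresponding additive solution stays away from $0$ for $t>0$ and $g\ne0$. No limit point therefore vanishes.

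If constants $b_\eps$ as in the statement existed, a subsequence of $V^\eps$ would converge in law to $c_0\,\cU$ for some $c_0\in(0,\infty)$. Pass to a Skorokhod representation. As $\cU\ne0$ almost everywhere, the coefficient $\sigma(1+\eps^{\kappa/2-1}V^\eps)$ converges boundedly to $\sigma_{\sgn\cU}$ almost everywhere. The limit of the martingale $\langle V^\eps_t,g\rangle-\frac12\int_0^t\langle V^\eps_s,\Delta g\rangle ds$ then has quadratic variation
\[
\int_0^t\!\!\iint\sigma_{\sgn\cU(s,y)}\,\sigma_{\sgn\cU(s,z)}\,\frac{g(y)g(z)}{|y-z|^\kappa}\,dy\,dz\,ds .
\]
For $c_0\,\cU$, the quadratic variation is $c_0^2\,t\iint g(y)g(z)|y-z|^{-\kappa}dy\,dz$. Polarising over a countable dense set of $g$ gives $\sigma_{\sgn\cU(s,y)}\sigma_{\sgn\cU(s,z)}=c_0^2$ almost everywhere. The sign patterns $(+,+)$ and $(-,-)$ both have positive probability. Hence $\sigma_+=\sigma_-$, a contradiction. \qed

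\end{document}
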